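\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Large deviations by integration by parts]{Sub-Gaussian large deviations on homogeneous spaces by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Mor proved a sub-Gaussian large deviation estimate for exponentially mixing $\Ad$-diagonalizable translations of finite-volume semisimple homogeneous spaces. We give a short proof based on one integration by parts and the easy direction of Cheeger's inequality. It uses no equidistribution of horospheres, no non-divergence estimate, no information about cusps and no martingale. It also removes the assumption that the test function has compact support.
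\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple real Lie group with Lie algebra $\fg$, let $\Gamma<G$ be a lattice, and let $m$ be the invariant probability measure on $X=G/\Gamma$. Fix $a\in G$ such that $\Ad(a)$ is diagonalizable over $\R$.

All functions are real-valued. Write $m(f)=\int f\,dm$ and $\langle f_1,f_2\rangle=m(f_1f_2)$. For $g\in G$ and $Y\in\fg$ put
\[
 (gf)(x)=f(g^{-1}x),\qquad
 Yf=\frac{d}{dt}\Big|_{t=0}e^{tY}f,\qquad
 S_Nf(x)=\sum_{j=0}^{N-1}f(a^jx).
\]
Fix a Euclidean norm $|\cdot|$ on $\fg$. Let $\|f\|_{C^k}$ and $\|f\|_{k,2}$ be the suprema of $\|Y_1\cdots Y_jf\|_\infty$ and of $\|Y_1\cdots Y_jf\|_2$, taken over $0\le j\le k$ and $|Y_i|\le1$.

We assume throughout that $a$ is \emph{exponentially mixing}: there are $C_0,\sigma>0$ and $\ell\ge1$ such that
\begin{equation}\label{mix}
 |\langle a^n\psi_1,\psi_2\rangle-m(\psi_1)m(\psi_2)|
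 \le C_0e^{-\sigma n}\|\psi_1\|_{\ell,2}\|\psi_2\|_{\ell,2}
\end{equation}
for all $n\ge0$ and $\psi_1,\psi_2\in C_c^\infty(X)$.

\subsection*{Previous results}
Exponential large deviation bounds are classical for uniformly hyperbolic systems \cite{Kif,You}. Dolgopyat \cite{Dol} proved them for a class of partially hyperbolic systems on compact manifolds, and Khayutin \cite{Kha} for actions at a non-Archimedean place of an $S$-arithmetic quotient. In our setting the best known result is the main theorem of Kim and Mor.

\begin{theorem}[{\cite[Theorem 1.2]{KimMor}}]\label{A}
For every $\varphi\in C_c^\infty(X)$ there is $c_\varphi>0$ such that, for all $0<\eps<1$ and $N\gg_\varphi\eps^{-2}$,
\[
 m\bigl\{|N^{-1}S_N\varphi-m(\varphi)|>\eps\bigr\}\le e^{-c_\varphi\eps^2N}.
\]
\end{theorem}

They deduce effective uniqueness of the measure of maximal entropy, and Mirzadeh \cite{Mir} has applied the theorem to the uniform Littlewood problem.

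To our knowledge, the proof in \cite{KimMor} is the only one so far. It imports three substantial results:
\begin{itemize}
\item effective equidistribution of expanding horospheres \cite{KM96,KMi};
\item quantitative non-divergence, through a reduction to arithmetic and rank-one lattices \cite{LMMS,Shi};
\item a volume estimate for cusp neighbourhoods \cite{KM99}.
\end{itemize}
It then constructs random horospherical perturbations with uniformly smooth densities, partitions expanded horospherical balls, and proves an averaging estimate after returns to a compact set. These bound the increments of a martingale, to which Azuma's inequality is applied.

\subsection*{What is new}
We prove Theorem~\ref{A} without any of these results or constructions. Besides \eqref{mix} and basic Lie theory, we use one textbook fact: on a connected manifold, a compactly supported smooth function of integral zero is the divergence of a compactly supported vector field. The proof is the same for compact and noncompact $X$, and it gives a stronger statement.

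\begin{theorem}\label{B}
There is $c>0$ such that, for all $\varphi\in C^\infty(X)$ with $\|\varphi\|_{C^3}\le1$, all $\eps>0$ and all $N\ge1$,
\[
 m\bigl\{|N^{-1}S_N\varphi-m(\varphi)|>\eps\bigr\}\le 6e^{-c\eps^2N}.
\]
\end{theorem}

Here $\varphi$ need not have compact support, whereas the constant in \cite{KimMor} depends on the height of the support. As in \cite{KimMor}, we allow compact factors, infinite centre and reducible lattices, and $a$ may be trivial in some simple factors.

To obtain Theorem~\ref{A}, apply Theorem~\ref{B} to $\varphi/K$, where $K=1+\|\varphi\|_{C^3}$, and put $c_\varphi=c/(2K^2)$. The resulting bound $6e^{-2c_\varphi\eps^2N}$ is at most $e^{-c_\varphi\eps^2N}$ once $N\ge(\log 6)\,c_\varphi^{-1}\eps^{-2}$.

The method of Kim and Mor also gives a separate result on individual horospheres \cite[Theorem 1.6(i)]{KimMor}, which we do not address.

\subsection*{The idea and its sources}
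A derivative in an expanding or contracting direction has sub-Gaussian Birkhoff sums, by one integration by parts (Lemma~\ref{parts}). Now take a set $E$ of measure about $e^{-\delta^2N}$, and average the normalized restriction of $m$ to $E$ over $N$ iterates. Lemma~\ref{parts} implies that this average is invariant, up to $O(\delta)$, under the group generated by those directions (Lemma~\ref{almost}). Mixing then forces it to be $O(\delta)$-close to $m$ (Lemmas~\ref{cheeger} and~\ref{close}). If $E$ is a deviation set, this says that $\eps=O(\delta)$.

Several ingredients have familiar models. Bounding exponential moments by integration by parts is in the spirit of Stein's method \cite{Cha}. The geometric series in Lemma~\ref{parts} corresponds to the ``past times'' estimate of \cite{KimMor}. Proving concentration by conditioning on a set is Marton's idea \cite{Mar}. Unipotent invariance of limits of orbit averages is used in \cite{CE,FSU}, and almost invariance is combined with a spectral gap in \cite{EMV}. Lemma~\ref{cheeger} adapts the usual proof of the easy direction of Cheeger's inequality.

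\section{Notation and standard facts}

Constants implied by $\ll$ depend only on $G,\Gamma,a$, on fixed auxiliary choices, and on any displayed subscripts.

\subsection*{A splitting of $\fg$}
Write $\fg=\fu\oplus\fz$, where $\fu$ is the sum of the eigenspaces of $\Ad(a)$ with eigenvalue $\beta\ne\pm1$, and $\fz$ is the sum of the others. Put
\[
 \fl=\fu+[\fu,\fu],\qquad b=a^2.
\]
Since $[\fz,\fu]\subset\fu$, we have $[\fz,\fl]\subset\fl$ and $[\fu,\fg]\subset\fl$. So $\fl$ is an ideal, and by semisimplicity $\fg=\fl\oplus\fl'$ for an ideal $\fl'$. All norms on $\fg$ are equivalent, so we may assume that this sum is orthogonal. The map $\Ad(b)-1$ preserves $\fl'$ and has image $\fu$, so it vanishes on $\fl'$.

Let $L,L'$ be the connected Lie subgroups with Lie algebras $\fl,\fl'$, each with its own Lie group topology. They are semisimple, hence unimodular, and
\begin{equation}\label{commute}
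 L'\text{ commutes with }L\text{ and with }b.
\end{equation}

\subsection*{Derivatives and convolutions}
For smooth $f$ we have
\begin{equation}\label{calc}
 Y(gf)=g\bigl((\Ad(g^{-1})Y)f\bigr),\qquad
 e^Yf-f=\int_0^1Y(e^{sY}f)\,ds.
\end{equation}
In particular $\|e^Yf-f\|_p\le\|Yf\|_p$ for $1\le p\le\infty$.

Let $H$ be one of $G,L,L'$, and put $B_r^H=\{e^Y:Y\in\operatorname{Lie}H,\ |Y|\le r\}$. Translates and derivatives of functions on $H$ are defined by the same formulas as on $X$. For $\eta\in C_c^\infty(H)$ and $f\in L^p(X)$ put $\eta*f=\int_H\eta(h)\,hf\,dh$. Then, for $Y\in\operatorname{Lie}H$,
\begin{equation}\label{conv}
\begin{gathered}
 \|\eta*f\|_p\le\|\eta\|_1\|f\|_p,\qquad Y(\eta*f)=(Y\eta)*f,\\
 \|e^Y(\eta*f)-\eta*f\|_p\le\|(Y\eta)*f\|_p.
\end{gathered}
\end{equation}
Rescaling a bump function in exponential coordinates gives, for $0<r\le1$, a smooth probability density $\kappa_r^H$ on $H$ supported in $B_r^H$. Its derivatives of order $j$ along unit vectors have $L^1$ norm $\ll_j r^{-j}$.

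\subsection*{Functions of integral zero}
Let $Y_1,\dots,Y_d$ be a basis of $\fl$. Every $\eta\in C_c^\infty(L)$ of integral zero can be written as
\begin{equation}\label{div}
 \eta=\sum_{i=1}^dY_i\eta_i,\qquad \eta_i\in C_c^\infty(L).
\end{equation}
Indeed, let $\omega$ be the Haar volume form of $L$. On a connected oriented manifold, a compactly supported top-degree form of integral zero has a compactly supported primitive \cite[Theorem 17.30]{Lee}. Write such a primitive of $\eta\omega$ as $\sum_i\eta_i\,\iota_{Y_i}\omega$. Its differential is $\sum_i(Y_i\eta_i)\omega$, because the vector fields $Y_i$ preserve $\omega$.

\section{Almost invariance}

This section does not use mixing.

\begin{lemma}\label{parts}
Suppose that $\Ad(a)Y=\beta Y$ with $Y\ne0$ and $|\beta|\ne1$. Let $\psi\in C^\infty(X)$ satisfy $|\psi|,|Y\psi|,|Y^2\psi|\le1$, and put $u=Y\psi$. Then
\[
 m(e^{tS_Nu})\le e^{Ct^2N}\qquad(t\in\R,\ N\ge1),
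\]
where $C\ge1$ depends only on $\beta$.
\end{lemma}

\begin{proof}
Since $|S_Nu|\le N$, we may assume $|t|\le1$. Replacing $a$ by $a^{-1}$ does not change the distribution of $S_Nu$, so we may also assume $|\beta|>1$. Put
\[
 F_n=\exp\Bigl(t\sum_{j=1}^na^ju\Bigr),\qquad F_0=1.
\]
By invariance of $m$, we have $m(e^{tS_nu})=m(F_n)$ and $m(F_{n+1})=m(e^{tu}F_n)$. By \eqref{calc},
\[
 |YF_n|=\Bigl|t\sum_{j=1}^n\beta^{-j}a^j(Yu)\Bigr|\,F_n\le\frac{|t|}{|\beta|-1}\,F_n.
\]
Both $\psi F_n$ and $Y(\psi F_n)$ are bounded. Invariance of $m$ and dominated convergence therefore give $m(Y(\psi F_n))=0$, that is, $m(uF_n)=-m(\psi\,YF_n)$. Using $e^{tu}\le1+tu+t^2$, we obtain
\[
 m(F_{n+1})\le(1+t^2)\,m(F_n)-t\,m(\psi\,YF_n)\le(1+Ct^2)\,m(F_n),
\]
with $C=1+1/(|\beta|-1)$. Induction on $n$ completes the proof.
\end{proof}

Let $N\ge1$, and let $E\subset X$ have positive measure. Define
\begin{equation}\label{rho}
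 \rho=\frac1{N\,m(E)}\sum_{j=0}^{N-1}a^j\one_E,\qquad
 \delta=\sqrt{\frac{1+\log(1/m(E))}{N}}.
\end{equation}
Then $\rho$ is a probability density, and $\langle\rho,u\rangle$ is the average of $N^{-1}S_Nu$ over $E$. By telescoping, $\|b\rho-\rho\|_1\le4/N\le4\delta$.

We smooth $\rho$ with the fixed density $\theta=\kappa_1^L$, and we measure the failure of invariance by the seminorm
\[
 D(f)=\sup\bigl\{\|gf-f\|_1: g\in B_1^L\cup\{b\}\bigr\}.
\]

\begin{lemma}\label{almost}
Uniformly in $E$, $N$ and $\varphi\in C^\infty(X)$,
\[
 \text{\rm(i)}\ \ |\langle\theta*\rho-\rho,\varphi\rangle|\ll\delta\|\varphi\|_{C^3},
 \qquad\qquad
 \text{\rm(ii)}\ \ D(\theta*\rho)\ll\delta.
\]
\end{lemma}

\begin{proof}
For $u=Y\psi$ as in Lemma~\ref{parts}, Jensen's inequality gives
\[
 e^{tN\langle\rho,u\rangle}\le\frac1{m(E)}\int_Ee^{tS_Nu}\,dm\le e^{\delta^2N+Ct^2N}.
\]
Take $t=\pm\delta$ and rescale $\psi$. For every eigenvector $Y\in\fu$ of $\Ad(a)$, this gives
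\begin{equation}\label{eigen}
 |\langle\rho,Y\psi\rangle|\ll\delta\max_{0\le j\le2}\|Y^j\psi\|_\infty.
\end{equation}
The space $\fl$ has a basis consisting of such eigenvectors and of brackets of two of them, and $[Y,Z]\psi=Y(Z\psi)-Z(Y\psi)$. By linearity,
\begin{equation}\label{weak}
 |\langle\rho,Y\psi\rangle|\ll\delta\,|Y|\,\|\psi\|_{C^3(\fl)}\qquad(Y\in\fl),
\end{equation}
where $\|\cdot\|_{C^3(\fl)}$ is defined like $\|\cdot\|_{C^3}$, using only derivatives along $\fl$.

(i) We have $\langle\theta*\rho-\rho,\varphi\rangle=\int_L\theta(h)\langle\rho,h^{-1}\varphi-\varphi\rangle\,dh$. For $h\in B_1^L$, write $h^{-1}=e^Y$ with $Y\in\fl$ and $|Y|\le1$. By \eqref{calc},
\[
 h^{-1}\varphi-\varphi=\int_0^1Y(e^{sY}\varphi)\,ds,\qquad
 \|e^{sY}\varphi\|_{C^3}\ll\|\varphi\|_{C^3}\quad(0\le s\le1).
\]
Now apply \eqref{weak}.

(ii) We claim that
\begin{equation}\label{zero}
 \|\eta*\rho\|_1\ll_\eta\delta\qquad\text{for every $\eta\in C_c^\infty(L)$ of integral zero.}
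\end{equation}
By \eqref{div}, write the function $\check\eta(h)=\eta(h^{-1})$ as $\sum_iY_i\eta_i$. Let $\psi\in C_c^\infty(X)$ with $|\psi|\le1$. By \eqref{conv} we have $\|\eta_i*\psi\|_{C^3(\fl)}\ll_\eta1$, so \eqref{weak} gives
\[
 |\langle\eta*\rho,\psi\rangle|=|\langle\rho,\check\eta*\psi\rangle|
 \le\sum_i|\langle\rho,Y_i(\eta_i*\psi)\rangle|\ll_\eta\delta.
\]
Taking the supremum over $\psi$ proves \eqref{zero}.

Apply \eqref{zero} to $Y_1\theta,\dots,Y_d\theta$, which have integral zero. For $Y\in\fl$ with $|Y|\le1$, we get
\[
 \|e^Y(\theta*\rho)-\theta*\rho\|_1\le\|(Y\theta)*\rho\|_1\ll\delta.
\]
Finally, $b$ normalizes $L$. Let $\theta^b\in C_c^\infty(L)$ be the density of the image of $\theta\,dh$ under $h\mapsto bhb^{-1}$. Then
\[
 b(\theta*\rho)-\theta*\rho=\theta^b*(b\rho-\rho)+(\theta^b-\theta)*\rho.
\]
The first term has $L^1$ norm at most $4\delta$. The second has $L^1$ norm $\ll\delta$, by \eqref{zero}.
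\end{proof}

\section{Almost invariant densities are close to uniform}

The next lemma is the only place where \eqref{mix} is used.

\begin{lemma}\label{cheeger}
For $0<r\le1/2$ and $f\in L^1(X)$ with $m(f)=0$,
\[
 \|f\|_1\ll\sup_{g\in B_r^G}\|gf-f\|_1+\log(1/r)\,\|bf-f\|_1.
\]
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_r^G$. For $\psi\in C_c^\infty(X)$, \eqref{conv} gives $\|\kappa*\psi\|_{\ell,2}\ll r^{-\ell}\|\psi\|_2$. So by \eqref{mix} there is a positive integer $n\ll\log(1/r)$, independent of $\psi$, such that
\[
 \langle b^n(\kappa*\psi),\kappa*\psi\rangle\le m(\psi)^2+\tfrac12\|\psi\|_2^2.
\]
By continuity this holds for all $\psi\in L^2(X)$. The left side equals $\E\langle g\psi,\psi\rangle$, where $g=g_2^{-1}b^ng_1$ and $g_1,g_2$ are independent with density $\kappa$. Hence, if $m(\psi)=0$,
\[
 \E\|g\psi-\psi\|_2^2=2\|\psi\|_2^2-2\,\E\langle g\psi,\psi\rangle\ge\|\psi\|_2^2.
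\]
For $\psi=\one_A-m(A)$, with $A\subset X$ measurable, this reads
\[
 \E\|g\one_A-\one_A\|_1\ge m(A)(1-m(A))
 =\frac12\iint|\one_A(x)-\one_A(y)|\,dm(x)\,dm(y).
\]
Take $A=\{f>s\}$ and integrate over $s\in\R$, using the identity $|p-q|=\int_\R|\one_{p>s}-\one_{q>s}|\,ds$. Since $m(f)=0$, we get
\[
 \E\|gf-f\|_1\ge\frac12\iint|f(x)-f(y)|\,dm(x)\,dm(y)\ge\frac12\|f\|_1.
\]
As $G$ acts isometrically on $L^1(X)$, we also have
\[
 \|gf-f\|_1\le\|g_1f-f\|_1+\|g_2f-f\|_1+n\|bf-f\|_1.\qedhere
\]
\end{proof}

\begin{lemma}\label{close}
For $f\in L^1(X)$ with $m(f)=0$, and smooth $\varphi$ with $\|\varphi\|_{C^1}\le1$, we have $|\langle f,\varphi\rangle|\ll D(f)$.
\end{lemma}

\begin{proof}
If $L=G$, this is immediate from Lemma~\ref{cheeger} with $r=1/2$. In general we smooth along $L'$. By homogeneity, it suffices to bound $|\langle f,\varphi\rangle|$ by a constant on
\[
 V=\{f\in L^1(X):m(f)=0,\ D(f)\le1\}.
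\]
For $f\in V$ and $0<s\le1/2$, put $f_s=\kappa_s^{L'}*f$. Then $f_s\in V$, by \eqref{commute}. Every $g\in B_{s^2}^G$ has the form $e^Ye^Z$ with $Y\in\fl$, $Z\in\fl'$ and $|Y|,|Z|\le s^2$. So \eqref{conv} gives
\[
 \|gf_s-f_s\|_1\le1+\|Z\kappa_s^{L'}\|_1\|f\|_1\ll1+s\|f\|_1.
\]
We therefore have
\begin{equation}\label{step}
 \|f_s\|_1\ll\log(1/s)+s\|f\|_1,\qquad
 |\langle f-f_s,\varphi\rangle|\le s\|f\|_1.
\end{equation}
The first bound is Lemma~\ref{cheeger} with $r=s^2$. The second holds because $\|h^{-1}\varphi-\varphi\|_\infty\le s$ for $h\in B_s^{L'}$.

For integers $k\ge0$ let
\[
 W_k=\sup\{|\langle f,\varphi\rangle|:f\in V,\ \|f\|_1\le2^k\},
\]
so that $W_k\le2^k$. Given $k\ge1$ and $f\in V$ with $\|f\|_1\le2^k$, take $s=4^{-k}$ in \eqref{step}. The first bound gives $\|f_s\|_1\ll k$. Hence $\|f_s\|_1\le2^{k-1}$ for all $k>k_0$, where $k_0$ is independent of $f$ and $\varphi$. The second bound then gives
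\[
 W_k\le W_{k-1}+2^{-k}\qquad(k>k_0).
\]
Thus $\sup_kW_k\le2^{k_0}+1$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

Let $\|\varphi\|_{C^3}\le1$, and suppose that $E=\{N^{-1}S_N\varphi-m(\varphi)>\eps\}$ has positive measure. Define $\rho$ and $\delta$ by \eqref{rho}. The function $f=\theta*\rho-1$ has mean zero, and $D(f)\ll\delta$ by Lemma~\ref{almost}(ii). Lemmas~\ref{almost}(i) and~\ref{close} give
\[
 \eps\le\langle\rho,\varphi\rangle-m(\varphi)
 =\langle\rho-\theta*\rho,\varphi\rangle+\langle f,\varphi\rangle\le C_1\delta,
\]
where $C_1$ is independent of $\varphi$, $\eps$ and $N$. By the definition of $\delta$,
\[
 m(E)=e^{1-\delta^2N}\le e^{1-\eps^2N/C_1^2}.
\]
The same bound applies to $-\varphi$. Since $2e<6$, Theorem~\ref{B} follows with $c=C_1^{-2}$. This also completes the proof of Theorem~\ref{A}.\qed

\begin{remark}
Theorem~\ref{B} remains true with $C^1$ in place of $C^3$. The $C^3$ norm of $\varphi$ and the location of the support of $\theta$ were used only in Lemma~\ref{almost}(i), which can be proved as follows instead.

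Let $\Sigma$ be the set of all $e^{tY}$, where $|t|\le1$ and $Y$ runs through a basis of $\fu$ consisting of unit eigenvectors. For $h=e^{tY}\in\Sigma$ we have $h\varphi-\varphi=Y\psi$ with $\psi=\int_0^te^{sY}\varphi\,ds$. The functions $\psi$, $Y\psi$ and $Y^2\psi=hY\varphi-Y\varphi$ are bounded by $2\|\varphi\|_{C^1}$. So \eqref{eigen} gives
\[
 |\langle\rho,h\varphi-\varphi\rangle|\ll\delta\|\varphi\|_{C^1}.
\]
By telescoping, the same holds for $h\in\Sigma^k$, with a constant depending on $k$. Since $\fu$ generates $\fl$, the compact symmetric sets $\Sigma^k$ cover $L$. By Baire's theorem one of them has nonempty interior. Choosing $\theta$ to be supported in that set gives Lemma~\ref{almost}(i) with the $C^1$ norm.
\end{remark}

\end{document}
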